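\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\vol}{vol}

\title[Failure of the Hardy--Littlewood formula]{Failure of the Hardy--Littlewood formula\\ for a square and two cubes}
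\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the asymptotic formula that the circle method predicts for the number of ways to write an integer as a square plus two positive cubes. The formula remains false after any thin set of integers is discarded. The cause is a Brauer class on the surface $x^2+y^3+z^3=n$, whose effect on the number of solutions we compute on average over square classes. We also disprove the predicted formula for two squares and a $k$-th power, for every $k\geq3$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Counting the representations of an integer as a sum of three powers,
\begin{equation}\label{eq:waring}
x^{k_1}+y^{k_2}+z^{k_3}=n,\qquad 2\leq k_1\leq k_2\leq k_3,
\end{equation}
is a classical problem of additive number theory. Let $r(n)$ be the number of solutions in positive integers. One expects $r(n)$ to be large when $\Theta=1/k_1+1/k_2+1/k_3$ exceeds $1$, that is, when $\mathbf k=(k_1,k_2,k_3)$ is one of $(2,2,k)$, $(2,3,3)$, $(2,3,4)$, $(2,3,5)$. Write $\sigma_p(n)$ for the density of $p$-adic solutions, and call $n$ \emph{admissible} if the singular series $\mathfrak S(n)=\prod_p\sigma_p(n)$ converges to a positive number. The circle method predicts that
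\begin{equation}\label{eq:HL}
r(n)\sim H(n):=\frac{\prod_i\Gamma(1+1/k_i)}{\Gamma(\Theta)}\,\mathfrak S(n)\,n^{\Theta-1}
\end{equation}
as $n\to\infty$ through admissible integers. We refer to \cite[Ch.~8]{Vau} for ternary problems in general, and to Hooley \cite{Hoo} for heuristics in the cases $(2,2,3)$ and $(2,3,3)$.

For three squares, with signs and zeros allowed, the prediction is an exact formula \cite{Bat}. For $(2,3,3)$, and for $(2,2,k)$ with $k$ odd, Davenport and Heilbronn \cite{DH1,DH2} proved that almost all integers are represented. On the negative side, there are infinitely many locally soluble $n$ with $r(n)=0$ when $\mathbf k=(2,2,k)$ and $k$ is odd and composite, by Jagy and Kaplansky \cite{JK}, or divisible by $4$, by Dietmann and Elsholtz \cite{DE}. For other $k$ the examples of \cite{DE} require a congruence condition on $z$. Gundlach \cite{Gun} interpreted failures of this type as integral Brauer--Manin obstructions. To our knowledge, \eqref{eq:HL} has remained undecided for a square and two cubes, and for two squares and a cube.

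In this paper we show that it is false in both cases. Call an admissible $n$ \emph{$\delta$-exceptional} if $|r(n)-H(n)|>\delta H(n)$.

\begin{theorem}\label{thm:main}
Let $\mathbf k=(2,3,3)$, or $\mathbf k=(2,2,k)$ with $k\geq3$. Then for some $\delta>0$ there are infinitely many $\delta$-exceptional integers.
\end{theorem}

The main case is $\mathbf k=(2,3,3)$. There we measure the discrepancy exactly, by comparing $n$ with $64n$.

\begin{theorem}\label{thm:mean}
Let $\mathbf k=(2,3,3)$. Let $d=3$, or $d=\ell^5$ with $\ell\equiv11\pmod{24}$ prime. Put $\gamma_d=1$ in the first case, $\gamma_d=1/(\ell+2)$ in the second, and
\[
\beta_d=\gamma_d\prod_{\substack{p\equiv1\bmod 3\\ (d/p)=-1}}\left(1-\frac{4}{p^3-p^2+p+3}\right)>0 .
\]
For every $m\geq 1$ prime to $6d$, the integers $dm^2$ and $64dm^2$ are admissible and
\[
H(64dm^2)=\frac{11}{3}H(dm^2).
\]
However, there is a constant $c_d>0$ such that, as $M\to\infty$,
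\[
\sum_{\substack{m\leq M\\ (m,6d)=1}}r(dm^2)\sim(3+\beta_d)\,c_dM^{4/3},\qquad
\sum_{\substack{m\leq M\\ (m,6d)=1}}r(64dm^2)\sim(11-\beta_d)\,c_dM^{4/3}.
\]
\end{theorem}

For $d=3$ the ratio of the two sums tends to $2.51\ldots$, while \eqref{eq:HL} would force the limit $11/3$.

One could hope to rescue \eqref{eq:HL} by leaving out perfect powers, finitely many square classes, or the values of finitely many non-linear polynomials. All these sets are thin in the sense of Serre, and no repair of this kind is possible.

\begin{corollary}\label{cor:thin}
Let $\mathbf k=(2,3,3)$ and let $Z\subset\Q$ be a thin set. There is $\delta>0$ such that, for every $\eps>0$ and all large $X$, at least $X^{1/3-\eps}$ integers $n\leq X$ outside $Z$ are $\delta$-exceptional.
\end{corollary}

We do not treat $(2,3,4)$ or $(2,3,5)$. Our results also leave open whether $r(n)>0$ for all large $n$ in the cases $(2,2,3)$ and $(2,3,3)$.

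Theorem~\ref{thm:mean} comes from the quaternion algebra $(y+z,n)$ on the surface $x^2+y^3+z^3=n$. Integer points lie in the part of the adelic space where the product of its local invariants is $1$ (see \cite{CTX}). For our $n$, this part does not have half of the total mass. Corrections of this nature to the Hardy--Littlewood constant are known for homogeneous spaces, by Borovoi and Rudnick \cite{BR}. Our surfaces are not homogeneous, and we cannot count points on a single one. Summing over $m$ turns the problem into a count of the ideals of $\Q(\sqrt d)$ whose norm is a value of $y^3+z^3$. For this we use the lattice point method of Greaves \cite{Gre} and Daniel \cite{Dan}, and an upper bound of de la Bret\`eche and Browning \cite{BB}. A second main term, reflecting a failure of weak approximation, also occurs in Heath-Brown's work \cite{HB} on sums of two squares.

\subsection{Structure of the paper}
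Section~\ref{sec:prelim} introduces the local densities and the Brauer class, and Section~\ref{sec:local} evaluates its invariants. The count of ideals is carried out in Section~\ref{sec:ideals}. Theorem~\ref{thm:mean} is proved in Section~\ref{sec:mean} and Corollary~\ref{cor:thin} in Section~\ref{sec:thin}. Section~\ref{sec:two} deals with $(2,2,k)$, which completes the proof of Theorem~\ref{thm:main}.

\begin{notation}
We put $s=y+z$, $q=y^2-yz+z^2$ and $F=sq=y^3+z^3$. Hilbert symbols $(a,b)_p$ and local invariants take values in $\{\pm1\}$. The divisor function is $\tau$, and $\chi_{-3}$ is the non-trivial character modulo $3$. In Sections~\ref{sec:local}--\ref{sec:thin} we always have $\mathbf k=(2,3,3)$.
\end{notation}

\section{Preliminaries}\label{sec:prelim}

\subsection{Local densities}
For $n\in\Z_p\setminus\{0\}$, equation \eqref{eq:waring} defines a surface $U_n$ which is smooth over $\Q_p$. The density
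\[
\sigma_p(n)=\lim_{t\to\infty}p^{-2t}\,\#U_n(\Z/p^t\Z)
\]
is the mass of $U_n(\Z_p)$ for the Leray measure $\omega_p$. Non-empty open sets have positive mass, and the lifts of a smooth $\F_p$-point have mass $p^{-2}$. If a linear substitution $T$ turns an equation $f$ into $cf'$, then $T$ multiplies masses by
\begin{equation}\label{eq:scale}
|\det T/c|_p .
\end{equation}

\begin{lemma}\label{lem:adm}
Let $n$ be a positive integer.
\begin{enumerate}
\item If $\mathbf k=(2,3,3)$ and $n$ is not a square, then $n$ is admissible.
\item If $\mathbf k=(2,2,k)$, $U_n(\Z)\neq\emptyset$, and no root of $t^k-n$ generates a field containing $\sqrt{-1}$, then $n$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu_f(p)$ be the number of roots modulo $p$ of a separable $f\in\Z[t]$. By the prime ideal theorem, $\sum_p\leg ap\nu_f(p)/p$ converges if no root of $f$ generates a field containing $\sqrt a$.

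(1) For $p\nmid6n$ we have
\[
\sigma_p(n)=1+\leg np\frac{\nu_{t^3-4n}(p)+\chi_{-3}(p)}{p}.
\]
This is clear for $p\equiv2\pmod3$. For $p\equiv1\pmod 3$, expand the number of $\F_p$-points in Jacobi sums. If $\psi$ is a cubic character, then $J(\leg\cdot p,\psi,\bar\psi)=p$, and $J(\leg\cdot p,\psi,\psi)=\psi(2)p$ by the Hasse--Davenport product relation. The formula follows. These factors are positive and their product converges. For $p\mid 6n$ there is a smooth $\F_p$-point: take $(n-1,1,0)$ for $p=2$, $(1,n-1,0)$ for $p=3$, and $(0,1,-1)$ otherwise.

(2) All factors are positive, and $\sigma_p(n)=1+\leg{-1}{p}(\nu_{t^k-n}(p)-1)/p$ for $p\nmid2kn$.
\end{proof}

\subsection{A Brauer class}
Let $\mathbf k=(2,3,3)$. On $U_n$ the function $s\cdot(-q)=x^2-n$ is a norm from the algebra obtained by adjoining $\sqrt n$. Hence
\[
\mathcal A=(s,n)=(-q,n)
\]
is unramified outside the finite set $y=z=0$, and by purity it lies in $\operatorname{Br}U_n$. We define the \emph{twisted density}
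\[
\sigma_p^*(n)=\int_{U_n(\Z_p)}\inv_p\mathcal A\;d\omega_p .
\]

\subsection{An upper bound}
The form $F$ has $2+\chi_{-3}(p)$ zeros in $\mathbb P^1(\F_p)$ for $p>3$. The following is therefore a special case of \cite[Corollary~1]{BB}.

\begin{lemma}\label{lem:BB}
Let $h$ be multiplicative with $0\leq h\leq\tau^2$. For $X\geq1$ we have, with an absolute implied constant,
\[
\sum_{1\leq y,z\leq X}h(F(y,z))\ll X^2\exp\Bigl(\sum_{3<p\leq X}\frac{(2+\chi_{-3}(p))(h(p)-1)}{p}\Bigr)+X^{3/2}.
\]
\end{lemma}

\section{Local invariants}\label{sec:local}

\subsection{The prime $2$}

\begin{lemma}\label{lem:two}
If $n\in\Z_2$ and $n\equiv3\pmod8$, then
\[
\sigma_2(n)=\tfrac34,\qquad\sigma_2^*(n)=-\tfrac14,\qquad\sigma_2(64n)=\tfrac{11}8,\qquad\sigma_2^*(64n)=\tfrac18 .
\]
\end{lemma}

\begin{proof}
The valuation of $q$ is even. So on both surfaces the invariant $(-q,n)_2$ is $1$ exactly when the odd part of $q$ is $3$ modulo $4$. Where $y$ is odd, it is determined by $(x,z)$, and $\omega_2$ is the Haar measure in $(x,z)$. We distinguish four cases.

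\emph{Case A: exactly one of $y,z$ is odd.} Say $y$ is odd. The parity of $x$ is prescribed, and $z$ is any element of $2\Z_2$. As $q\equiv1+z\pmod4$, the two invariants occur with equal mass. Together with the symmetric case, this contributes $(\frac12,0)$ to $(\sigma_2,\sigma_2^*)$ on both surfaces.

\emph{Case B: $y$ and $z$ are odd.} The mass is $\frac14$. We have $q\equiv2-yz\pmod 4$, so the invariant is $1$ if and only if $4\mid s$. Also $s\equiv F\pmod8$. On $U_n$ the coordinate $x$ is odd and $s\equiv2\pmod 8$, which gives $(\frac14,-\frac14)$. On $U_{64n}$ it is even and $4\mid s$, which gives $(\frac14,\frac14)$.

There are no other points on $U_n$, since $3$ is not a square modulo $8$. The last two cases concern $U_{64n}$.

\emph{Case C: $y,z$ are even, but not both divisible by $4$.} Then $(x,y,z)=(4x_1,2y_1,2z_1)$ with $2x_1^2+y_1^3+z_1^3=8n$, so $y_1$ and $z_1$ are odd and $x_1$ is arbitrary. By \eqref{eq:scale} the mass is $\frac12\cdot\frac12$. The invariant is $1$ if and only if $4\mid y_1+z_1$, that is, $x_1$ is even. This gives $(\frac14,0)$.

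\emph{Case D: $4$ divides $y$ and $z$.} Then $8\mid x$, and $(x/8,y/4,z/4)$ runs over $U_n(\Z_2)$ with the same invariant. By \eqref{eq:scale} this gives $(\frac38,-\frac18)$.
\end{proof}

\subsection{Odd primes}

\begin{lemma}\label{lem:odd}
Let $p$ be odd and $n\in\Z_p\setminus\{0\}$.
\begin{enumerate}
\item If $p=3$ and $v_3(n)=1$, then $\sigma_3^*(n)=-\sigma_3(n)$.
\item If $p=3$ and $n\equiv2\pmod3$, then $\sigma_3^*(n)=\sigma_3(n)$.
\item If $p\geq5$ and $v_p(n)=1$, then $\sigma_p^*(n)=0$.
\item If $p\equiv2\pmod3$ and $v_p(n)=5$, then $\sigma_p^*(n)=-\sigma_p(n)/(p+2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $3\mid s$, then $9\mid F$ and $x^2\equiv n\pmod9$, which is impossible. So $s\equiv-x^2\equiv-1\pmod3$, and $(s,n)_3=-1$.

(2) Here $s\equiv n-x^2\pmod 3$ is a unit, and $(s,n)_3=1$.

(3) Let $p\geq5$ divide $n$. The non-zero $\F_p$-points of $x^2+F=0$ are smooth. Above such a point the invariant is $\leg sp$ if $s\neq0$, and $\leg{-q}p$ if $q\neq0$. Fix $(y,z)\neq(0,0)$ in $\F_p^2$. There are $1+\leg{-sq}{p}$ values of $x$, and the corresponding invariants add up to $\leg sp+\leg{-q}p$. Both terms sum to zero over $\F_p^2$. Hence the points with $(y,z)$ primitive contribute $0$ to $\sigma_p^*(n)$. If $v_p(n)=1$, there are no other points.

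(4) Cubing permutes $\F_p$, so the points with $(y,z)$ primitive have mass $1-p^{-2}$. The other points are $(p^2x_1,py_1,pz_1)$ with $px_1^2+y_1^3+z_1^3=n/p^3$. The right side has valuation $2$, so $(y_1,z_1)$ is primitive and $y_1\equiv-z_1\pmod p$. By \eqref{eq:scale} these points have mass $p^{-1}(1-p^{-1})$, and their invariant is $\leg{-3}p=-1$. Thus $\sigma_p^*(n)=-(p-1)/p^2$ and $\sigma_p(n)=(p-1)(p+2)/p^2$.
\end{proof}

\section{Ideals whose norm is a sum of two cubes}\label{sec:ideals}

Fix $d$ as in Theorem~\ref{thm:mean} and write $d=Df^2$ with $D$ prime, so that $D=3$ or $D=\ell$. The field $K=\Q(\sqrt D)$ has ring of integers $\OO=\Z[\sqrt D]$. Put $S=\{2,3,D\}$ and $\Z_S=\prod_{p\in S}\Z_p$. No prime of $S$ splits in $K$.

For $N\geq1$, let $N^\flat$ be the largest divisor of $N$ prime to $6D$. Let $\chi(a)=\leg Da$ for $a$ prime to $6D$, and $\chi(a)=0$ otherwise. The Dirichlet characters $\chi$ and $\chi\chi_{-3}$ are non-principal. The function $\rho(N)=\sum_{a\mid N}\chi(a)$ counts the ideals of $\OO$ of norm $N^\flat$. Since $D>0$, Hilbert reciprocity gives
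\begin{equation}\label{eq:recip}
\chi(N^\flat)=\prod_{p\in S}(N,D)_p=\prod_{p\in S}(-N,D)_p .
\end{equation}
We put $\kappa(y,z)=\prod_{p\in S}(s,D)_p$ and $\beta=\beta_d/\gamma_d$.

\begin{proposition}\label{prop:ideals}
There is $A>0$, depending only on $D$, with the following property. Let $G$ be continuous with compact support on $[0,\infty)^2$. Let $\varphi$ be locally constant on $\Z_S^2$, and suppose that on its support $F\in\Q_p^\times$ and $(-F,D)_p=1$ for all $p\in S$. Then
\[
\lim_{B\to\infty}\frac1{B^2}\sum_{y,z\geq1}G\Bigl(\frac yB,\frac zB\Bigr)\varphi(y,z)\rho(F(y,z))
=A\int_{[0,\infty)^2}G\cdot\int_{\Z_S^2}\varphi\,(1+\beta\kappa).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: separating the factors.} We use the identity
\[
\rho(sq)=\sum_{e\mid(s,q)}\mu(e)\chi(e)\rho(s/e)\rho(q/e).
\]
As $q=s^2-3yz$, a squarefree $e$ prime to $3$ divides $s$ and $q$ if and only if it divides $y$ and $z$. So our sum is $\sum_e\mu(e)\chi(e)T_e$, where
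\[
T_e=\sum_{y,z\geq1}G\Bigl(\frac{ey}B,\frac{ez}B\Bigr)\varphi(ey,ez)\rho(s)\rho(eq).
\]
Define a multiplicative function by $h_e(p)=\rho(p)$ for $p\nmid e$, and $h_e(p^j)=(j+1)^2$ for all other prime powers. Then $\rho(s)\rho(eq)\leq\tau(e)h_e(F)$. The sums $\sum_{p\leq X}(2+\chi_{-3}(p))\chi(p)/p$ are bounded, so Lemma~\ref{lem:BB} gives $T_e\ll B^2e^{-3/2}$. By dominated convergence it is enough to find the limit of $T_e/B^2$ for each fixed squarefree $e$ prime to $6D$.

We approximate $G$ uniformly by step functions and decompose $\varphi$ into indicator functions. It then suffices to evaluate
\[
T=\sum_{(y,z)\in B\mathcal B\cap\mathcal C}\rho(s)\rho(eq).
\]
Here $\mathcal B\subset(0,\infty)^2$ is a bounded box, and $\mathcal C$ is a residue class, modulo a power $W$ of $6D$, on which $\varphi(ey,ez)\neq0$. We take $W$ so large that $s_0=s/s^\flat$, $q_0=q/q^\flat$ and $\kappa$ are constant on $\mathcal C$.

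By \eqref{eq:recip} we have $\chi(s^\flat)=\kappa$ and $\chi(e^3s^\flat q^\flat)=1$. Hence $\chi(eq^\flat)=\kappa$ as well. Pairing each divisor of $s^\flat$, and of $eq^\flat$, with the complementary one gives
\begin{equation}\label{eq:hyp}
\rho(s)\rho(eq)=2(1+\kappa)\sum_{\substack{a\mid s\\a^2<s/s_0}}\ \sum_{\substack{b\mid eq\\b^2<eq/q_0}}\chi(ab),
\end{equation}
unless $s^\flat$ or $eq^\flat$ is a square. That happens for $O(B^{3/2})$ pairs $(y,z)$, and for these both sides are $O(B^\eps)$.

\emph{Step 2: counting lattice points.} Insert \eqref{eq:hyp} in $T$, and fix $a\ll B^{1/2}$ and $b\ll B$ prime to $6D$. The inequalities in \eqref{eq:hyp} cut out a region $\mathcal R_{a,b}\subset B\mathcal B$ which is a difference of two convex sets.

Identify $(y,z)$ with $y+z\zeta\in\Z[\zeta]$, where $\zeta^2+\zeta+1=0$, so that $q$ is the norm. The condition $b\mid eq$ depends only on the ideal $(y+z\zeta,b)$. By M\"obius inversion its indicator function is $\sum_{\fb\mid b}c_b(\fb)\mathbf 1_\fb$, where
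\[
c_b(\fb)=\sum_{\mathfrak d\mid\fb,\ b\mid e\Nm\mathfrak d}\mu(\fb/\mathfrak d)\ll b^\eps .
\]
Note that $c_b(\fb)\neq0$ implies $b\mid e\Nm\fb$. The lattice $\Lambda=\{v\in\fb:a\mid s(v)\}$ has index prime to $W$. If $v$ is a shortest non-zero vector of $\Lambda$, then
\[
\#(\Lambda\cap\mathcal C\cap\mathcal R_{a,b})=\frac{\vol\mathcal R_{a,b}}{W^2\det\Lambda}+O\Bigl(1+\frac B{|v|}\Bigr).
\]
There are $O(B^{3/2+\eps})$ triples $(a,b,\fb)$ with $c_b(\fb)\neq0$. Those with $|v|>B^{3/4}$ give a total error $O(B^{7/4+\eps})$. For the others, we use $a\mid s(v)$ and $b\mid eq(v)\neq0$. A given $v$ occurs for $O(B^\eps)$ triples if $s(v)\neq0$, and for $O(B^{1/2+\eps})$ triples if $s(v)=0$. Their total error is
\[
\ll B^{1+\eps}\sum_{0<|v|\leq B^{3/4}}\frac1{|v|}+B^{3/2+\eps}\sum_{1\leq t\leq B^{3/4}}\frac1t\ll B^{7/4+\eps}.
\]
Let $\pi_e(a,b)$ be the density of the pairs $(y,z)$ with $a\mid s$ and $b\mid eq$. We have shown that
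\begin{equation}\label{eq:T}
T=\frac{2(1+\kappa)}{W^2}\int_{B\mathcal B}\ \sum_{a^2<s/s_0}\ \sum_{b^2<eq/q_0}\chi(ab)\pi_e(a,b)\,dy\,dz+O(B^{7/4+\eps}).
\end{equation}

\emph{Step 3: the series.} The function $\pi_e$ is multiplicative in the pair $(a,b)$. For $p\nmid6De$ we have
\[
\pi_e(p^i,1)=p^{-i},\qquad\pi_e(1,p)=\frac{1+\chi_{-3}(p)}p+O(p^{-2}),\qquad\pi_e(p,p)=p^{-2},
\]
and $\pi_e(p^i,p^j)\leq\min(p^{-i},(j+1)p^{-j})$. So $\sum_{i+j\geq2}\pi_e(p^i,p^j)\ll p^{-2}$. For $p\mid e$ the corresponding sum is finite. It follows that $\chi(ab)\pi_e(a,b)$ is the Dirichlet convolution, in two variables, of an absolutely summable function with
\[
\frac{\chi(a)}a\cdot\frac{(\chi*\chi\chi_{-3})(b)}b .
\]
The series of these two factors converge, to $L(1,\chi)$ and $L(1,\chi)L(1,\chi\chi_{-3})$. Therefore the double sum in \eqref{eq:T} is bounded, and as both ranges grow it tends to the Euler product
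\[
I_e=\prod_{p\notin S}I_p(e),\qquad I_p(e)=\int_{\Z_p^2}\rho(p^{v_p(s)})\,\rho(p^{v_p(eq)})\,dy\,dz .
\]
Each $I_p(1)$ is positive and the $L$-values are non-zero, so $I_1>0$. Using $\kappa(ey,ez)=\chi(e)\kappa(y,z)$, we obtain
\[
\lim_{B\to\infty}\frac{T_e}{B^2}=\frac{2I_e}{e^2}\int G\cdot\int\varphi\,(1+\chi(e)\kappa).
\]
Put $t_p=p^{-2}I_p(p)/I_p(1)$. Summing over $e$, the required limit is $\int G\cdot\int\varphi\,(A+A'\kappa)$, where
\[
A=2I_1\prod_{p\notin S}(1-\chi(p)t_p),\qquad A'=2I_1\prod_{p\notin S}(1-t_p).
\]

\emph{Step 4: the ratio $A'/A$.} If $\chi(p)=1$, then $t_p\leq2p^{-2}$ and the two factors agree. In particular $A>0$. Let $\chi(p)=-1$. Then $I_p(e)$ is the measure of the set where $v_p(s)$ and $v_p(eq)$ are both even. If $p\equiv2\pmod3$, then $v_p(q)$ is always even and $t_p=0$. If $p\equiv1\pmod3$, then $F$ has three linear factors over $\Z_p$, pairwise independent modulo $p$. The primitive pairs at which a given factor has odd valuation have measure $\varpi=(1-p^{-1})/(p+1)$. Sorting pairs by the parity of $\min(v_p(y),v_p(z))$, we find
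\[
I_p(1)=\frac{1-p^{-2}-3\varpi+p^{-2}\varpi}{1-p^{-4}},\qquad I_p(p)=\frac{2\varpi}{1-p^{-4}} .
\]
Hence $t_p=2/(p^3-p^2+p+1)$ and $(1-t_p)/(1+t_p)=1-4/(p^3-p^2+p+3)$. This gives $A'=\beta A$.
\end{proof}

\section{The mean number of representations}\label{sec:mean}

We now pass from ideals to their generators. Write $\xi'$ for the conjugate of $\xi\in K$. Put $\widehat\OO=\OO\otimes\Z_S$ and $K_S=\prod_{p\in S}K\otimes\Q_p$. Let $W$ be a positive power of $6D$, and let $E=1+W\widehat\OO$.

Let $\Omega\subset\widehat\OO\cap K_S^\times$ be a finite union of cosets of $E$. The map $\xi\mapsto-\xi\xi'$ pushes the Haar measure on $\Omega$ forward to a measure on $\Z_S$, whose density we call $\Delta_\Omega$. For a single coset,
\begin{equation}\label{eq:Delta}
\Delta_{\xi_0E}=\frac{\vol E}{\vol\Nm(E)}\,\mathbf 1_{-\Nm(\xi_0E)} .
\end{equation}
Fix a smooth $w\geq0$ with compact support in $(0,\infty)$. For $M,N\geq1$ and $t>0$ put
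\[
R(N)=\sum_{\substack{x+u\sqrt D\in\OO\cap\Omega\\Du^2-x^2=N}}w\Bigl(\frac uM\Bigr),\qquad
J(t)=\int_\R w\bigl(\sqrt{t/D}\cosh\theta\bigr)\,d\theta=2\int_{\sqrt{t/D}}^\infty\frac{w(v)\,dv}{\sqrt{v^2-t/D}} .
\]
The function $J$ extends to a continuous function with compact support on $[0,\infty)$.

\begin{lemma}\label{lem:hecke}
There is $c>0$, depending only on $D$ and $W$, such that
\[
\sum_{y,z\geq1}\bigl|R(F)-c\,\Delta_\Omega(F)J(F/M^2)\rho(F)\bigr|=o(M^{4/3}).
\]
\end{lemma}

\begin{proof}
We may assume that $\Omega=\xi_0E$, with $\xi_0\in\OO$ and $\xi_0>0>\xi_0'$. Write $(\xi_0)=\mathfrak s\fa_0$, with $\mathfrak s$ supported above $S$ and $\fa_0$ prime to $S$. Both $R(N)$ and $\Delta_\Omega(N)$ vanish unless $N=N^\flat\Nm\mathfrak s$, so we consider only such $N$.

Let $\mathcal I$ be the group of fractional ideals prime to $S$, and $P$ the group of totally positive elements of $K^\times\cap E$. Put $\theta(\alpha)=\frac12\log|\alpha/\alpha'|$. The group
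\[
\mathcal G=(\mathcal I\times\R)/\{((\alpha),\theta(\alpha)):\alpha\in P\}
\]
is an extension of the narrow ray class group $C$ modulo $W$ by a circle. Let $V$ be its volume. The elements counted by $R(N)$ are the $\xi=\xi_0\alpha$, with $\alpha\in P$, for which $\alpha\fa_0$ is integral of norm $N^\flat$. They satisfy $u=\sqrt{N/D}\cosh\theta(\xi)$. Put
\[
g(t)=w\bigl(M^{-1}\sqrt{N/D}\cosh(t+\theta(\xi_0))\bigr).
\]
The Fourier expansion of the function $(\fb,t)\mapsto\sum_{\alpha\in P,\,(\alpha)=\fb}g(\theta(\alpha)-t)$ on $\mathcal G$ gives
\begin{equation}\label{eq:fourier}
R(N)=\sum_{\psi\in\widehat{\mathcal G}}\hat g(\psi)\sum_{\Nm\fa=N^\flat}\psi(\fa/\fa_0),\qquad\hat g(\psi)=\frac1V\int_\R g(t)e^{i\lambda_\psi t}\,dt .
\end{equation}
Here $\psi(1,t)=e^{i\lambda_\psi t}$, and $\psi(\fb)=\psi(\fb,0)$ is a Hecke character. The frequencies $\lambda_\psi$ run over a lattice in $\R$, each occurring $|C|$ times. The functions $g$ and $g''$, and the measure of the support of $g$, are bounded independently of $M$ and $N$. So $\hat g(\psi)\ll(1+|\lambda_\psi|)^{-2}$ uniformly.

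Call $\psi$ \emph{invariant} if $\psi(\fb/\fb')=1$ for all $\fb\in\mathcal I$. Taking $\fb=(\alpha)$ and using that $\theta(P)$ is dense in $\R$, we see that this forces $\lambda_\psi=0$. Thus the invariant characters are those of $C/C_0$, where $C_0$ consists of the classes of the ideals $\fb/\fb'$. Their contribution to \eqref{eq:fourier} is
\[
V^{-1}[C:C_0]\,J(N/M^2)\,\#\{\fa\subset\OO:\Nm\fa=N^\flat,\ [\fa/\fa_0]\in C_0\}.
\]
Let $\fa$ have norm $N^\flat$. The ideals of norm $1$ in $\mathcal I$ are exactly the $\fb/\fb'$. Hence $[\fa/\fa_0]\in C_0$ if and only if the number $\Nm(\fa/\fa_0)=-N/\Nm(\xi_0)$ lies in $\Nm(P)$. This number is a local norm at every place outside $S$. By the Hasse norm theorem and weak approximation on conics, it lies in $\Nm(P)$ if and only if it lies in $\Nm(E)$. By \eqref{eq:Delta}, the invariant characters therefore contribute $c\,\Delta_\Omega(N)J(N/M^2)\rho(N)$, with $c$ as in the statement.

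Now let $\psi$ be non-invariant, and put $h_\psi(N)=|\sum_{\Nm\fa=N^\flat}\psi(\fa)|$ for all $N\geq1$. This function is multiplicative and at most $\rho$. The Hecke character $\psi_1(\fb)=\psi(\fb/\fb')$ is non-trivial, so $L(\cdot,\psi_1)$ has no pole at $1$. Comparison with $\zeta_K$ gives $\sum_\fp(1-\operatorname{Re}\psi_1(\fp))/\Nm\fp=\infty$. For a split prime $p=\fp\fp'$ we have
\[
\rho(p)-h_\psi(p)=2-|1+\psi_1(\fp)|\geq\tfrac12(1-\operatorname{Re}\psi_1(\fp)).
\]
Hence $\sum_p(\rho(p)-h_\psi(p))/p=\infty$. Only $y,z\ll M^{2/3}$ contribute to our sum. By Lemma~\ref{lem:BB}, the sum of $h_\psi(F)$ over this range is $o(M^{4/3})$ for each $\psi$, and $O(M^{4/3})$ uniformly in $\psi$. Dominated convergence in $\psi$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
The integer $n=dm^2$ is congruent to $3$ modulo $8$, so $n$ and $64n$ are admissible by Lemma~\ref{lem:adm}. The substitution $(x,y,z)\mapsto(8x,4y,4z)$ shows that $\sigma_p(64n)=\sigma_p(n)$ for odd $p$. By Lemma~\ref{lem:two},
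\[
H(64n)/H(n)=2\sigma_2(64n)/\sigma_2(n)=11/3 .
\]

For $j\in\{0,3\}$ let $\Omega_j=\{x+u\sqrt D\in\widehat\OO:u\in2^jf\,\Z_S^\times\}$. These sets are compact and open, and they lie in $K_S^\times$ because no prime of $S$ splits. Choose $W$ so that both are unions of cosets of $E$. For $\Omega=\Omega_j$ we have
\[
\sum_{y,z\geq1}R(F(y,z))=2\sum_{(m,6d)=1}w\Bigl(\frac{2^jfm}M\Bigr)r(4^jdm^2)+O(M^{1+\eps}),
\]
where the error accounts for the solutions with $x=0$. We evaluate the left side by Lemma~\ref{lem:hecke} and Proposition~\ref{prop:ideals}, with $B=M^{2/3}$, $G=J\circ F$ and $\varphi=\Delta_{\Omega_j}\circ F$. The hypotheses on $\varphi$ hold by \eqref{eq:Delta}.

By homogeneity, $\int G$ is a positive constant, independent of $w$, times $\int_0^\infty w(v)v^{1/3}\,dv$. Next, $\int\varphi\,(1+\beta\kappa)$ is the integral of $1+\beta\kappa$ for the Leray measure on
\[
\{(x,y,z,u)\in\Z_S^3\times2^jf\,\Z_S^\times:\ x^2+F(y,z)=Du^2\}.
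\]
Integrating over $u$ last, and using Lemmas~\ref{lem:two} and~\ref{lem:odd}, we get
\[
\int\varphi\,(1+\beta\kappa)=\int_{2^jf\Z_S^\times}\Bigl(\prod_{p\in S}\sigma_p(Du^2)+\beta\prod_{p\in S}\sigma_p^*(Du^2)\Bigr)du=c'\,2^{-j}b_j .
\]
Here $c'>0$ does not depend on $j$, and $b_j=\sigma_2(4^jd)-\beta_d\,\sigma_2^*(4^jd)$, so that
\[
b_0=\frac{3+\beta_d}4,\qquad b_3=\frac{11-\beta_d}8 .
\]
Thus there is $c''>0$, independent of $j$ and $w$, such that
\[
\sum_{(m,6d)=1}w\Bigl(\frac{2^jfm}M\Bigr)r(4^jdm^2)=\Bigl(c''\,2^{-j}b_j\int_0^\infty w(v)v^{1/3}\,dv+o(1)\Bigr)M^{4/3}.
\]
In particular, a dyadic decomposition shows that the $m\leq\eta M$ contribute $O((\eta M)^{4/3})$ to the unweighted sum. Replace $M$ by $2^jfM$, approximate the indicator function of $[\eta,1]$ from above and below, and let $\eta\to0$. This gives
\[
\sum_{\substack{m\leq M\\(m,6d)=1}}r(4^jdm^2)\sim\tfrac34\,c''f^{4/3}\,2^{j/3}b_j\,M^{4/3}.
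\]
The theorem follows, with $c_d=\frac3{16}c''f^{4/3}$.
\end{proof}

\begin{remark}
The proof suggests that, for $\mathbf k=(2,3,3)$, the singular series in \eqref{eq:HL} should be replaced by $\prod_p\sigma_p(n)+\prod_p\sigma_p^*(n)$. We offer this only as a heuristic. By Lemma~\ref{lem:odd}(3), the second product vanishes as soon as some $p\geq5$ divides $n$ exactly once. So it affects only $O(X^{1/2})$ integers $n\leq X$, and results about almost all $n$ do not detect it.
\end{remark}

\section{The exceptional set is not thin}\label{sec:thin}

\begin{proof}[Proof of Corollary~\ref{cor:thin}]
Up to a finite set, $Z$ is contained in a finite union of sets $\pi_i(C_i(\Q))$, where $C_i$ is an integral curve and $\pi_i\colon C_i\to\mathbb A^1_t$ has degree at least $2$. The pull-back of $\pi_i$ along $t=du^2$ has a component of degree $1$ only if $\Q(C_i)=\Q(t)(\sqrt{t/d})$. For each $i$ this holds for at most one square class $d$. We may therefore choose $d=\ell^5$ so that $Z'=\{u\in\Q:du^2\in Z\}$ is thin. By \cite[Theorem~3.4.4]{Ser}, the set $Z'$ contains $O(M^{1/2}\log M)$ positive integers up to $8M$.

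Since $\beta_d>0$, we can choose $\delta>0$ such that
\[
\lambda:=\frac{11}3\cdot\frac{1-\delta}{1+\delta}>\frac{11-\beta_d}{3+\beta_d}.
\]
Let $\mathcal E$ be the set of $m\leq M$ prime to $6d$ for which $dm^2$ or $64dm^2$ is $\delta$-exceptional. For the other $m\leq M$ prime to $6d$ we have $r(64dm^2)\geq\lambda r(dm^2)$. By Theorem~\ref{thm:mean},
\[
\lambda\sum_{m\in\mathcal E}r(dm^2)\geq\sum_{\substack{m\leq M\\(m,6d)=1}}\bigl(\lambda r(dm^2)-r(64dm^2)\bigr)\gg M^{4/3}.
\]
On the other hand $r(n)\ll n^{1/3+\eps}$. Indeed, there are $O(n^{1/3})$ values of $s$, and for each of them the equation $(2x)^2+3s(y-z)^2=4n-s^3$ has $O(n^\eps)$ solutions. Hence $\#\mathcal E\gg M^{2/3-\eps}$. This bound survives the removal of those $m$ for which $m$ or $8m$ lies in $Z'$. Taking $M=\sqrt{X/(64d)}$ proves the corollary.
\end{proof}

\section{Two squares and a power}\label{sec:two}

Corollary~\ref{cor:thin} contains the case $(2,3,3)$ of Theorem~\ref{thm:main}, so let $\mathbf k=(2,2,k)$. The factorisations below are those used in \cite{JK,DE}, and the case $4\mid k$ is due to \cite{DE}. For odd $k$, the additional point is to turn the absence of solutions in certain congruence classes into a linear relation among unrestricted representation numbers, which $H$ does not satisfy.

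\begin{proof}[Proof of Theorem~\ref{thm:main} for even $k$]
Let $\ell\equiv7\pmod8$ be prime. Put $n=\ell^2$ if $4\mid k$, and $n=4\ell^2$ otherwise. A root of $t^k-n$ generates a field totally ramified at $\ell$, so $n$ is admissible by Lemma~\ref{lem:adm}. We claim that $r(n)=0$.

Suppose there is a solution. If $4\mid k$, put $u=z^{k/2}$, which is a square. Otherwise $k\geq6$ and $x,y,z$ are even, and we put $u=z^{k/2}/2$, which is divisible by $4$. In both cases $0<u<\ell$, and $(\ell-u)(\ell+u)$ is a sum of two squares. The two factors have no odd prime in common, so $\ell-u$ is a sum of two squares. But $\ell-u$ is $3$ modulo $4$ or $6$ modulo $8$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for odd $k$]
Let $\mathcal P$ consist of $2$ and of the primes $p\equiv3\pmod4$ dividing $k$. Put $\lambda_2=2$, and $\lambda_p=p^2$ for odd $p\in\mathcal P$. For $I\subset\mathcal P$ let $\lambda_I=\prod_{p\in I}\lambda_p$. Take a large prime $m\equiv1\pmod4$, and put
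\[
b=\lambda_{\mathcal P}m,\qquad n=b^k,\qquad n_I=n/\lambda_I^k .
\]
All the $n_I$ are admissible by Lemma~\ref{lem:adm}, since the $k$-th cyclotomic field does not contain $i=\sqrt{-1}$.

Let $\tilde r(n)$ count the solutions with $z\geq1$ and $(x,y)\in\Z^2\setminus\{0\}$. If a prime divides both $b-z$ and $(b^k-z^k)/(b-z)$, then it divides $kb$. So in a solution with $xy=0$, the squarefree part of $b-z$ divides $kb$. The same argument applies to each $n_I$, and gives
\begin{equation}\label{eq:tilde}
\tilde r(n_I)=4r(n_I)+O_k(m^{1/2}).
\end{equation}

We claim that in each solution counted by $\tilde r(n)$ we have $\lambda_p\mid z$ for some $p\in\mathcal P$. Suppose not. Then $z$ is odd, and $x^2+y^2\equiv-z\pmod4$ forces $z\equiv3\pmod4$. So $b-z$ is positive and $3$ modulo $4$, and some prime $p\equiv3\pmod4$ divides it to an odd power. Then $p$ divides the cofactor too, and hence $kb$. Therefore $p\in\mathcal P$, $p^2\mid b$ and $v_p(z)=1$. It follows that $v_p(x^2+y^2)=k$ is odd, which is impossible.

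Choose $\nu_I\in\Z[i]$ of norm $\lambda_I^k$. No prime of $\mathcal P$ splits in $\Z[i]$. So the substitution $(x+iy,z)\mapsto(\nu_I(x+iy),\lambda_Iz)$ identifies the solutions for $n_I$ with the solutions for $n$ in which $\lambda_I\mid z$. This holds over $\Z$ and over each $\Z_p$. By the claim and inclusion--exclusion,
\begin{equation}\label{eq:relation}
\sum_{I\subset\mathcal P}(-1)^{|I|}\,\tilde r(n_I)=0 .
\end{equation}

For $p\in\mathcal P$, let $\vartheta_p$ be the proportion of the mass of $U_n(\Z_p)$ on which $\lambda_p\mid z$. There are $\Z_p$-points with $z=-1$, so $\vartheta_p<1$. By \eqref{eq:scale}, our substitution multiplies $p$-adic masses by $|\lambda_I|_p$. Hence $H(n_I)=H(n)\prod_{p\in I}\vartheta_p$, and
\begin{equation}\label{eq:predicted}
\sum_{I\subset\mathcal P}(-1)^{|I|}H(n_I)=H(n)\prod_{p\in\mathcal P}(1-\vartheta_p).
\end{equation}
As $m$ is a norm from $\Z[i]$, a substitution of the same kind shows that the $\vartheta_p$ do not depend on $m$, and that $\sigma_p(n)=\sigma_p(\lambda_{\mathcal P}^k)$ for $p\neq m$. The points with $m\nmid z$ give $\sigma_m(n)\geq(1-1/m)^2$. Therefore $H(n)\gg_km$.

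Fix $\delta>0$ with $2^{|\mathcal P|}\delta<\prod_{p\in\mathcal P}(1-\vartheta_p)$. If no $n_I$ were $\delta$-exceptional, then \eqref{eq:tilde}, \eqref{eq:relation} and \eqref{eq:predicted} would give $H(n)\ll_k m^{1/2}$. So for every large $m$, one of the $n_I$ is $\delta$-exceptional.
\end{proof}

\end{document}
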